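# Multi-qubit Toffoli gate with square-root error scaling via weakly dressed asymmetric Rydberg interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toffoli gates based on asymmetric Rydberg blockade have a decay error that grows linearly with the number $k$ of control atoms. We show that this growth can be avoided. For ideal asymmetry, weak dressing of the controls gives a worst-case error $O(\sqrt k\,\Gamma/B)$, where $\Gamma$ is the Rydberg decay rate and $B$ is the control-target interaction. We also prove that no pulse sequence has a better scaling. The optimal protocol uses strong single-atom drives. For resonant dipolar exchange, Rabi frequencies no larger than $B$ give the same scaling up to logarithms. In the strong-drive limit of the published model of spheroidal gates, closed-form bounds give worst-case fidelities above $0.998$ for $k=6$ and $0.994$ for $k=12$. The reported averages are $0.992$ and $0.9537$.

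## I. Introduction

A Toffoli gate with $k$ controls can be performed directly if each control atom interacts strongly with the target and weakly with the other controls. Yu *et al.* [1] placed the controls on a sphere around the target and found a decay-limited fidelity of $0.9841$ for $k=6$. With optimized geometries and cryogenic lifetimes they later reached $0.992$ for $k=6$ and $0.9537$ for $k=12$ [2]. Related gates use simultaneous square pulses [3], dark states [4], microwave dressing [5] or global adiabatic sweeps [6].

These schemes hold up to $k$ controls in a Rydberg state while the target responds. The response takes a time of at least order $1/B$, so the error is at least of order $k\Gamma/B$ however strong the lasers are. Sequential addressing also gives an error linear in $k$ [3]. Gates with all-to-all blockade [7] avoid multiple excitations, but need a strong interaction between every pair. Rigorous limits on the decay error are known for two atoms [8–10]. To our knowledge, the optimal dependence on $k$ has not been determined.

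Here we show that the optimal error for asymmetric blockade is of order $\sqrt k\,\Gamma/B$. The idea is to give each control a small Rydberg amplitude $a$. Decay of the controls is then of order $ka^2$, while the coupling that blocks the target can be kept of order $aB$. In a time $1/(aB)$ the error is about $(ka+1/a)\Gamma/B$, which is smallest at $a\sim k^{-1/2}$.

The construction combines Rydberg dressing [11], Hartmann–Hahn matching [12] and the dark-state blockade of Refs. [4,13], which are the closest earlier gates. The square root has the same origin as in Grover search. All results below are analytic.

## II. Asymmetric blockade and the weakly dressed gate

Each atom has qubit states $|0\rangle,|1\rangle$ and Rydberg states $|p\rangle,|s\rangle$ with decay rates $\Gamma_p,\Gamma_s\le\Gamma$. The target $t$ has one more stable sublevel $|e\rangle$. The Hamiltonian $H$ consists of single-atom drives and the interaction ($\hbar=1$)

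$$V=\sum_{j=1}^kB_jV_j+\sum_{i<j}U_{ij}|p_ip_j\rangle\langle p_ip_j| .\tag{1}$$

We treat both the *shift* model of Ref. [1], $V_j=|p_js_t\rangle\langle p_js_t|$, and the *exchange* model of Ref. [2], $V_j=|p_js_t\rangle\langle s_jp_t|+\mathrm{H.c.}$ We take $k\ge2$ and $B=\min_j|B_j|>0$. The asymmetry is ideal, $U_{ij}=0$, unless stated otherwise.

Every decay is counted as an error. The propagator $K$ is thus generated by $H-iL/2$, where $L$ is the sum of $\Gamma_p|p\rangle\langle p|+\Gamma_s|s\rangle\langle s|$ over all atoms. For an ideal gate $G$ we define

$$\mathcal E=1-\min_\psi|\langle\psi|G^\dagger K|\psi\rangle|^2 ,\tag{2}$$

where $\psi$ ranges over all normalized qubit states, including superpositions. This is stricter than the truth-table average of Refs. [1,2]. That average ignores phases, and it assigns the identity a fidelity $1-2^{-k}$, which is $0.9844$ for $k=6$.

We construct the gate that changes the sign of $|1\cdots1\rangle$. Hadamard gates on the target convert it into the Toffoli gate. Call a control *active* if its input is $|0\rangle$. For the set $A$ of active controls, put

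$$w=|A|,\qquad \xi=\frac1B\Big(\sum_{j\in A}B_j^2\Big)^{1/2}.$$

Then $\xi=0$ if $w=0$, and $\xi\ge\sqrt w\ge1$ otherwise. Fix $0<a^2\le1/2$ and $c=\sqrt{1-a^2}$. In both models we will realize

$$H_{\rm eff}=g\big(f\,|X\rangle\langle Y|+\xi\,|Y\rangle\langle Z|+\mathrm{H.c.}\big).\tag{3}$$

Here $|X\rangle$ represents the input with the target in $|1\rangle$, and $f$ is an adjustable probe amplitude. Inputs with the target in $|0\rangle$ are uncoupled. As in Ref. [9], the single-atom drives may be arbitrarily strong. Bounded drives are treated at the end of Sec. V.

*Exchange model.* Define the control and target vectors

$$|\tilde0\rangle=c|0\rangle+a|p\rangle,\quad|\tilde p\rangle=c|p\rangle-a|0\rangle,\quad|+\rangle=\frac{|s\rangle+c|e\rangle}{\sqrt{1+c^2}},\quad|\nu\rangle=c|s\rangle-|e\rangle .$$

A fast pulse takes $|0\rangle$ to $|\tilde0\rangle$ on the controls and is undone at the end. In between, a probe couples $|1\rangle$ to $|s\rangle$ on the target, and we apply

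$$H_0=\Delta\Big(\sum_j|\tilde p\rangle\langle\tilde p|_j-|\nu\rangle\langle\nu|_t\Big).\tag{4}$$

Up to single-qubit phases, this describes one global detuned laser on the controls and one laser on the $e$–$s$ transition of the target. The diagonal $p$–$s$ splitting is the same on all atoms, so $V$ keeps its form in this rotating frame.

The eigenvalues of $H_0/\Delta$ are $n$ and $n-(1+c^2)$, where $n$ counts the controls in $|\tilde p\rangle$. Since $1+c^2$ is not an integer, the kernel has $n=0$ and the target orthogonal to $|\nu\rangle$. In the interaction picture, all couplings out of the kernel oscillate and average to zero as $\Delta\to\infty$. The probe, $V$ and $L$ are then replaced by their projections onto the kernel.

Let $|X\rangle$ and $|Y\rangle$ have all active controls in $|\tilde0\rangle$, with the target in $|1\rangle$ and $|+\rangle$ respectively. Let $|Z\rangle=(\xi B)^{-1}\sum_{j\in A}B_j|s_jp_t\rangle$, with the other active controls in $|\tilde0\rangle$. The projection gives Eq. (3) with

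$$g=\frac{aB}{\sqrt{2-a^2}},\qquad\langle L\rangle\le wa^2\Gamma_p+(\Gamma_s+\Gamma_p)\rho ,\tag{5}$$

where $\rho$ is the population that has left the input state.

*Shift model.* We use average-Hamiltonian pulses [14]. Conjugating a short free evolution by fast single-atom rotations replaces $V_j$ by $|\chi\rangle\langle\chi|_j\otimes|\phi\rangle\langle\phi|_t$, for any chosen $\chi$ and $\phi$. One cycle has five such steps.

1. Three steps last $\delta t/3$ each. They have $|\chi\rangle=a|0\rangle+ce^{-i\alpha}|p\rangle$ and $|\phi\rangle=(|e\rangle+e^{i\alpha}|s\rangle)/\sqrt2$, with $\alpha=0,\,2\pi/3,\,4\pi/3$.
2. Two steps last $a^2\delta t/2$ each. They have $|\chi\rangle=|0\rangle$, with $|\phi\rangle=|0\rangle$ and $|\phi\rangle=|1\rangle$.

Count each cycle as a time $\delta t$. As $\delta t\to0$, the product formula gives the generator

$$\sum_j\frac{B_j}2\Big[ac\big(|p_js_t\rangle\langle0_je_t|+\mathrm{H.c.}\big)+a^2|0\rangle\langle0|_j+c^2|p\rangle\langle p|_j\otimes\big(|e\rangle\langle e|+|s\rangle\langle s|\big)_t\Big].$$

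Under this generator a control reaches $|p\rangle$ only with the target in $|s\rangle$. The last two terms therefore act as single-atom energies. We cancel them by phase rotations in each cycle. These rotations are global when the $B_j$ are equal, as in Ref. [1].

The probe is now a small rotation between $|1\rangle$ and $|e\rangle$ in each cycle. The state $|Y\rangle$ has the target in $|e\rangle$, and $|Z\rangle=(\xi B)^{-1}\sum_{j\in A}B_j|p_js_t\rangle$. This gives Eq. (3) with $g=acB/2$. The first three steps contribute at most $\Gamma(ka^2+3\rho/2)$ to the loss rate, and the last two at most $\Gamma(k+1/2)a^2$.

Both models therefore satisfy

$$g\ge aB/3,\qquad\langle L\rangle\le\Gamma(3ka^2+2\rho).\tag{6}$$

The amplitude $a$ may be changed in steps, with fast rotations carrying the dressed states to their new values. Continuous profiles $a(t)$ follow by refining the steps. At fixed $k$ and duration all these limits converge in norm, so finite pulse sequences approach the effective evolution arbitrarily closely.

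Write the lossless state as $x|X\rangle-iy|Y\rangle-z|Z\rangle$ and use the scaled time $u=\int g\,dt$. Then

$$x'=-fy,\qquad y'=fx-\xi z,\qquad z'=\xi y .\tag{7}$$

The real unit vector $\mathbf r=(x,y,z)$ rotates about the axis $(\xi,0,f)$, and $\rho=y^2+z^2$. The gate must send $\hat{\mathbf x}=(1,0,0)$ to $-\hat{\mathbf x}$ for $\xi=0$ and back to $\hat{\mathbf x}$ for every $\xi\ge1$.

## III. Optimal pulse shape

An adiabatic pulse must be slowed down as the required accuracy increases, which would spoil the optimal scaling. We instead construct one pulse that is exact for all $\xi$ and has integrable tails.

**Lemma.** *There are an even continuous pulse $f(u)$ and a positive, continuous, nonincreasing function $m\le1$, with $M=\int_0^\infty m<\infty$, that have the following property. For each $\xi\in\{0\}\cup[1,\infty)$, Eq. (7) has a unit solution with*

$$|\mathbf r(-\tau)-\hat{\mathbf x}|\le2m(\tau),\qquad|\mathbf r(\tau)-\mathbf r_{\rm out}|\le2m(\tau)\qquad(\tau\ge0),\tag{8}$$

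*where $\mathbf r_{\rm out}=-\hat{\mathbf x}$ for $\xi=0$ and $\mathbf r_{\rm out}=\hat{\mathbf x}$ for $\xi\ge1$.*

*Proof.* We use layer stripping, a method from selective-pulse design and inverse scattering [15,16]. In the variable $\zeta=(y+iz)/(1+x)$, Eq. (7) reads

$$\zeta'=i\xi\zeta+\tfrac12f(1+\zeta^2),\tag{9}$$

and $|\mathbf r-\hat{\mathbf x}|\le2|\zeta|$. Start from the kernel

$$h_0(v)=\frac3{4\pi}\Big(\frac{\sin(v/4)}{v/4}\Big)^4,\qquad v\ge0 .$$

Its integral is $1$ and its first moment is finite. Its cosine transform vanishes for $\xi\ge1$, because each of the four factors has spectrum in $[-1/4,1/4]$. Evolve it by

$$\partial_\tau h_\tau=\partial_vh_\tau-q(\tau)\,h_\tau*h_\tau,\qquad q(\tau)=h_\tau(0),\tag{10}$$

where $*$ denotes convolution on the half-line.

We solve Eq. (10) among real continuous functions vanishing at infinity, with norm $\|h\|_\infty+\int(1+v)|h|\,dv$. Left translation is a strongly continuous contraction semigroup on this space, and the nonlinear term is Lipschitz on bounded sets. A mild solution therefore exists for as long as its norm stays bounded [17]. It satisfies

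$$h_{\tau+\delta}=h_\tau(\cdot+\delta)-\delta\,q\,h_\tau*h_\tau+o(\delta).\tag{11}$$

Put $m=\int|h_\tau|\,dv$ and $\mu=\int v|h_\tau|\,dv$. To first order, translation lowers $m$ by $|q|\delta$ and $\mu$ by $m\delta$. Also $\int|h*h|\le m^2$ and $\int v|h*h|\le2m\mu$. The upper right derivatives thus obey

$$\dot m\le-|q|(1-m^2),\qquad\dot\mu\le-m+2|q|m\mu .\tag{12}$$

At $\tau=0$ we have $m=1$. Since $h_0>0$ almost everywhere, the right derivative there is exactly

$$\dot m(0)=\int\big(h_0'-q(0)\,h_0*h_0\big)\,dv=-2q(0)<0 .$$

Hence $m<1$ for small $\tau>0$, and Eq. (12) makes $m$ nonincreasing from then on. For a fixed small $\tau_0>0$ it also gives $\int_{\tau_0}|q|\,d\tau\le[1-m(\tau_0)^2]^{-1}$. So $Q=\int|q|\,d\tau$ is finite on the whole interval of existence. Grönwall's inequality now yields

$$\|h_\tau\|_\infty\le\|h_0\|_\infty e^{Q},\qquad\mu(\tau)+\int_0^\tau m\le\mu(0)e^{2Q}.$$

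The solution is therefore global, and $m$ is integrable.

Define $f(u)=2q(|u|)$ and $\zeta(-\tau)=\int_0^\infty h_\tau(v)e^{i\xi v}dv$. Equation (11) gives $\partial_\tau[\zeta(-\tau)]=-i\xi\zeta-q(1+\zeta^2)$, which is Eq. (9) for $u\le0$. Since $|\zeta(-\tau)|\le m(\tau)$, the first bound in Eq. (8) holds.

For $\xi\ge1$ we have $\operatorname{Re}\zeta(0)=0$, so $y(0)=0$. The solution then continues as $\mathbf r(u)=(x,-y,z)(-u)$. For $\xi=0$ we have $\zeta(0)=1$, so $\mathbf r(0)=(0,1,0)$. The solution then continues as $\mathbf r(u)=(-x,y,-z)(-u)$. This proves the second bound. Replacing $m$ by $\max(m,e^{-\tau})$ makes it positive. ∎

## IV. Gate errors and their lower limit

We first separate decay from coherent errors. Let $\psi(t)$ and $\varphi(t)$ be the lossless and lossy evolutions of the same input. Suppose that, for all inputs, $\int\langle\psi|L|\psi\rangle dt\le\eta$ and the final $\psi$ lies within distance $\epsilon$ of the ideal output $\psi_{\rm id}$. Then

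$$\mathcal E\le\eta+2\epsilon^2 .\tag{13}$$

To see this, put $d=\varphi-\psi$. The equations of motion give

$$\frac{d}{dt}\Big(\operatorname{Re}\langle\psi|\varphi\rangle-\tfrac12\|d\|^2\Big)=-\tfrac12\langle\psi|L|\psi\rangle+\tfrac12\langle d|L|d\rangle .$$

At the final time, therefore, $\operatorname{Re}\langle\psi|\varphi\rangle\ge1-\eta/2+\|d\|^2/2$. In addition, $\operatorname{Re}\langle\psi_{\rm id}-\psi|\varphi\rangle\ge-\epsilon^2/2-\epsilon\|d\|$. The sum gives $\operatorname{Re}\langle\psi_{\rm id}|\varphi\rangle\ge1-\eta/2-\epsilon^2$, which implies Eq. (13).

In our protocols, different basis inputs evolve in orthogonal subspaces that $L$ does not connect. It is thus enough to bound $\eta$ and $\epsilon$ on basis inputs, with their phases included.

**Theorem 1.** *There is an absolute constant $C$ such that, in either model with $U_{ij}=0$, a finite sequence of single-atom drives implements the Toffoli gate with*

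$$\mathcal E\le C\sqrt k\,\Gamma/B .\tag{14}$$

*Proof.* Apply the pulse of the Lemma for $|u|\le\Lambda$, with the dressing amplitude

$$a(u)=m(|u|)/\sqrt k .$$

Rotations preserve distances. The trajectory that starts at $\hat{\mathbf x}$ therefore stays within $2m(\Lambda)\le2m(|u|)$ of the one in Eq. (8). It follows that $\rho\le16m(|u|)^2$ and $\epsilon\le4m(\Lambda)$. Using Eq. (6) and $dt=du/g$, we find

$$\eta\le\int_{-\Lambda}^{\Lambda}\Gamma\,(3m^2+32m^2)\,\frac{3\sqrt k}{Bm}\,du\le210M\,\frac{\sqrt k\,\Gamma}{B}.$$

This bound is independent of $\Lambda$, while $\epsilon\to0$ as $\Lambda\to\infty$. Take $\Lambda$ large, and then make the drives strong enough. Equation (13) gives the claim with $C=210M+1$. ∎

The converse holds in a much wider setting. Allow any geometry, any finite number of levels and ancilla atoms, and arbitrary individually addressed drives. Let $n_i$ project onto the Rydberg levels of atom $i$, each of which decays at a rate of at least $\Gamma_{\min}$. We assume only that the interactions are pairwise and act between Rydberg levels, $V_{ij}=n_in_jV_{ij}n_in_j$. Define

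$$\mathcal B=\max_{\text{controls }j}\Big(\sum_{i\ne j}\|V_{ij}\|^2\Big)^{1/2}.$$

**Theorem 2.** *Every pulse sequence for the Toffoli gate has*

$$\mathcal E\ge\min\Big\{\frac1{25},\ \frac{\sqrt k\,\Gamma_{\min}}{8\mathcal B}\Big\}.\tag{15}$$

*Proof.* As in the lower bound for quantum search [18], we single out a control that is seldom used. Let $\varphi_1(t)$ and $\varphi_2(t)$ be the lossy evolutions with all controls initially in $|0\rangle$ and all in $|1\rangle$, respectively. The target starts in $|0\rangle$.

Each input loses at most $\mathcal E$ of its squared norm, so $\sum_i\int\|n_i\varphi\|^2dt\le\mathcal E/\Gamma_{\min}$. Some control $j$ therefore satisfies

$$\int\big(\|n_j\varphi_1\|^2+\|n_j\varphi_2\|^2\big)dt\le\frac{2\mathcal E}{k\Gamma_{\min}} .\tag{16}$$

Let $\varphi_3$ and $\varphi_4$ evolve from the inputs of $\varphi_1$ and $\varphi_2$ with bit $j$ flipped. Take two copies of the system, let $S$ swap atom $j$ between them, and set

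$$\Phi(t)=\langle\varphi_3\otimes\varphi_4|S|\varphi_1\otimes\varphi_2\rangle .$$

Initially $\Phi=1$. The ideal gate flips the target for $\varphi_2$ but not for $\varphi_4$. Let $\Pi$ project the target of the second copy onto $|1\rangle$. It commutes with $S$, so at the final time

$$|\Phi|\le\|\Pi\varphi_4\|+\|(1-\Pi)\varphi_2\|\le2\sqrt{\mathcal E}.$$

We now bound the total change of $\Phi$. The drives, summed over both copies, commute with $S$ and leave $\Phi$ unchanged. So do the interactions that do not involve $j$. The two-copy loss operator also commutes with $S$. By Cauchy–Schwarz it changes $\Phi$ by at most $2\mathcal E$ in total.

Each remaining term has the form $V_{ij}S$ or $SV_{ij}$, with $V_{ij}$ acting in one copy. Move its projector $n_i$ onto the bra and its projector $n_j$ onto the ket. Together these terms contribute at most

$$\sum_{i\ne j}\|V_{ij}\|\big(\|n_i\varphi_3\|+\|n_i\varphi_4\|\big)\big(\|n_j\varphi_1\|+\|n_j\varphi_2\|\big)$$

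to $|\dot\Phi|$. Apply Cauchy–Schwarz in $i$ and then in $t$, and use Eq. (16). The time integral is at most $\mathcal B\cdot2\sqrt{\mathcal E/\Gamma_{\min}}\cdot2\sqrt{\mathcal E/(k\Gamma_{\min})}$. Hence

$$1\le2\sqrt{\mathcal E}+2\mathcal E+\frac{4\mathcal B\,\mathcal E}{\sqrt k\,\Gamma_{\min}} .$$

If $\mathcal E\le1/25$, the first two terms sum to less than $1/2$, and Eq. (15) follows. ∎

For ideal asymmetry $\mathcal B=\max_j|B_j|$. Theorems 1 and 2 thus fix the optimal error as $\Theta(\sqrt k\,\Gamma/B)$ in the small-error regime, provided $\max_j|B_j|/B$ and $\Gamma/\Gamma_{\min}$ are bounded.

## V. Spheroidal gates and extension to bounded drives

To obtain explicit numbers we use the exchange model with constant $a^2\le0.02$ and the simpler pulse

$$f(u)=\tfrac14\operatorname{sech}(u/4),\qquad|u|\le28 .$$

The gate time is $T=56/g$. We now include control-control interactions $U_{ij}$ of a common sign and write $U_{\rm tot}=\sum_{i<j}|U_{ij}|$.

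Equation (7) is a Bloch equation. For an untruncated pulse proportional to $\operatorname{sech}(u/\sigma)$, with area $\theta=\int f\,du$, the Rosen–Zener solution [19] starting at $\hat{\mathbf x}$ gives

$$|\mathbf r(\infty)-\hat{\mathbf x}|=2\,|\sin(\theta/2)|\operatorname{sech}(\pi\sigma\xi/2).\tag{17}$$

Our pulse has $\theta=\pi$ and $\sigma=4$. Before truncation it is exact for $\xi=0$ and misses by at most $4e^{-2\pi}$ for $\xi\ge1$. Each omitted tail has area at most $2e^{-7}$.

The projected control-control interaction is $a^4\sum_{i<j}U_{ij}|\tilde0_i\tilde0_j\rangle\langle\tilde0_i\tilde0_j|$. After we subtract one input-independent constant, its norm is at most $a^4U_{\rm tot}/2$. It thus moves the state by at most $a^4U_{\rm tot}T/2$. Adding these contributions, we may take

$$\epsilon=0.0112+28\,a^4U_{\rm tot}/g .\tag{18}$$

For $w=0$ the untruncated solution has $y=\operatorname{sech}(u/4)$, and $|Y\rangle$ decays at the rate $\Gamma_s/(2-a^2)$. The loss is therefore

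$$\eta_0\le\frac{\Gamma_s\big(\sqrt8+2e^{-7}\sqrt{56}\big)^2}{(2-a^2)\,g}\le\frac{4.1\,\Gamma_s}{g}.\tag{19}$$

For $w\ge1$, the angle between $\mathbf r$ and the rotation axis changes no faster than the axis turns. On the rising half of the untruncated pulse, the angle between $\mathbf r$ and $\hat{\mathbf x}$ is thus at most $2\arctan(f/\xi)$. On the falling half, the same bound holds for the solution that ends at $\hat{\mathbf x}$. The actual state is within $\epsilon$ of both solutions, so $\sqrt\rho\le2f/\sqrt w+\epsilon$. Since $\int f^2du\le1/2$ and $\sqrt{56}<7.5$, Eq. (5) gives

$$\eta_w\le\frac1g\Big[56\,wa^2\Gamma_p+(\Gamma_s+\Gamma_p)\big(\sqrt{2/w}+7.5\,\epsilon\big)^2\Big].\tag{20}$$

This bound is convex in $w$, so only $w=0,1,k$ need to be checked.

We choose $a^2=1/(10k)$, which gives $g=B/\sqrt{20k-1}$. For $k\ge6$ and $U_{ij}=0$, Eqs. (19) and (20) are at most $6.5\,\Gamma/g$. Hence

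$$\mathcal E\le30\sqrt k\,\Gamma/B+2.6\times10^{-4}.\tag{21}$$

For comparison, the decay estimate for the dark-state gate of Ref. [4] is at least $4\pi k\Gamma/\Omega_t$ when all controls are active. In the range $\Omega_t<0.42B$ used there, this exceeds $29\,k\Gamma/B$.

We now evaluate Eqs. (13) and (18)–(20) for three spheres of radius $R$. The couplings are $B_j=C_3(1-3\cos^2\theta_j)/R^3$ and $U_{ij}=C_6/R_{ij}^6$.

(i) The geometry of Ref. [1] has two staggered triangles at heights $\pm0.37R$, with $R=5\,\mu$m. We use its values $C_3/2\pi=4.73$ GHz $\mu$m$^3$, $C_6/2\pi=14.9$ GHz $\mu$m$^6$ and $(\Gamma_s,\Gamma_p)/2\pi=(4,2)$ kHz. We treat its $s$–$p$ interaction as exchange, following Ref. [2].

(ii) The octahedron of Ref. [2] has two polar and four equatorial atoms, with $R=5\,\mu$m. Here $C_3/2\pi=4.194$ GHz $\mu$m$^3$, $C_6/2\pi=-12.0$ GHz $\mu$m$^6$ and $(\Gamma_s,\Gamma_p)=(5.0,3.4)\times10^3$ s$^{-1}$.

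(iii) For $k=12$ we keep the atomic data of (ii) and take $R=7\,\mu$m, as in Ref. [2]. We choose a cuboctahedron with a threefold axis along the quantization axis. Then $\cos^2\theta_j$ is $0$ or $2/3$, so every $|B_j|$ equals $C_3/R^3$. Also $U_{\rm tot}=(24+\frac{12}8+\frac{24}{27}+\frac6{64})|C_6|/R^6$.

| Case | $k$ | $B/2\pi$ (MHz) | $U_{\rm tot}/2\pi$ (MHz) | $T$ ($\mu$s) | $10^3\eta\le$ | $10^3\cdot2\epsilon^2\le$ | $1-\mathcal E\ge$ | Reported average |
|---|---|---|---|---|---|---|---|---|
| (i) | 6 | 22.30 | 2.41 | 4.4 | 8.13 | 0.84 | **0.9910** | 0.9841 [1] |
| (ii) | 6 | 33.55 | 1.19 | 2.9 | 1.19 | 0.41 | **0.9984** | 0.9920 [2] |
| (iii) | 12 | 12.23 | 2.70 | 11.3 | 4.38 | 0.64 | **0.9949** | 0.9537 [2] |

These entries are bounds within a model and are not experimental forecasts. They refer to $\Delta\to\infty$, whereas the reported values are for faster gates at finite Rabi frequencies. Also, Eq. (1) follows Refs. [1,2] in omitting resonant exchange between two controls. For these particular atomic states that term could outweigh the listed errors. An experiment should use states for which it is weak, as in Ref. [4].

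Finally, we show that the gain in scaling does not depend on strong drives or on the level $|e\rangle$.

**Theorem 3.** *Take the exchange model with $U_{ij}=0$ and $\sqrt k\,\Gamma\le B$. A global $0$–$p$ laser on the controls and a $1$–$s$ laser on the target, both with Rabi frequency at most $B$, suffice for*

$$\mathcal E=O\Big(\frac{\sqrt k\,\Gamma}{B}\ln^3\frac B\Gamma\Big).\tag{22}$$

*Proof.* Fix a basis input with the target in $|1\rangle$, and let $|o\rangle$ be its unexcited control state. With the control laser off, each configuration of controls in $|p\rangle$ obeys Eq. (7) exactly. Now $g=B$, and the sum defining $\xi$ runs over the excited controls.

Apply two sech pulses with $\theta=\pi/2$ and an adjustable relative laser phase. If no control is excited, the target goes to $|s\rangle$ and returns with any chosen phase $\beta$. Otherwise Eq. (17) shows that the state is nearly unchanged. This implements

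$$P(\beta)=1+(e^{i\beta}-1)|o\rangle\langle o|.$$

A norm error $\epsilon_1$ is reached with $\sigma=O(\ln\epsilon_1^{-1})$ and truncation after $O(\ln\epsilon_1^{-1})$ widths. The duration is $O(B^{-1}\ln^2\epsilon_1^{-1})$, and the peak Rabi frequency is $B/\sigma\le B$.

Let $D$ be the global rotation $|0\rangle\to|\tilde0\rangle$ with $a^2=1/k$, applied while the target is unexcited. For $w\ge1$ we have $1-|\langle o|D|o\rangle|^2\ge1/k$. In the plane spanned by $|o\rangle$ and $D|o\rangle$, the operators $P(\beta)$ and $DP(\beta)D^\dagger$ are, up to overall phases, the two generalized reflections of fixed-point search [20]. That algorithm raises any initial success probability of at least $1/k$ to at least $1-\delta^2$, using $O(\sqrt k\ln(2/\delta))$ reflections with input-independent phases.

We thus obtain a sequence $W$, beginning with $D$, such that $|\langle o|W|o\rangle|\le\delta$ for every $w\ge1$. The state $W^\dagger P(\pi)W|o\rangle$ is then within $2\delta$ of $|o\rangle$. For $w=0$, $W$ is only a phase and the result is $-|o\rangle$. If the target is in $|0\rangle$, every $P$ acts trivially and the rotations cancel.

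It remains to bound the Rydberg population. In the plane above, the mean number of excited controls is at most

$$\frac{wa^2}{1-(1-a^2)^w}\le\frac1{1-e^{-1}}<2 .$$

A partial rotation by $D^{\pm1}$ turns $|p\rangle\langle p|$ into an operator bounded by $2|p\rangle\langle p|+2a^2$. The mean therefore stays below $6$. The target pulses conserve the number of Rydberg controls and add at most one excitation.

Choose $\delta=\Gamma/B\le k^{-1/2}$, and let $\epsilon_1$ be $\delta$ divided by the number of steps. The accumulated pulse error is at most $\delta$. The true mean Rydberg number is then at most $(\sqrt7+\delta\sqrt{k+1})^2=O(1)$, and $\epsilon\le3\delta$. The total time is $O(\sqrt k\,B^{-1}\ln^3(B/\Gamma))$. Equation (13) gives Eq. (22). ∎

The prefactor of this sequence is large, so it improves on the linear schemes only at large $k$.

## VI. Conclusion

For ideal asymmetric blockade at fixed control-target coupling, the smallest worst-case error of a Toffoli gate with $k$ controls scales as $\sqrt k\,\Gamma/B$. Weak dressing attains this scaling for both shift and exchange interactions, while earlier asymmetric-blockade gates scale at least as $k\Gamma/B$. Neither stronger lasers nor individual addressing can lower the exponent further.

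We have not determined the best constant, or the drive strength needed to approach the tabulated fidelities. Atomic motion and laser noise are outside the model, as is the difficulty of maintaining the asymmetry when $k$ becomes large.
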